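\documentclass[final]{article}
\usepackage[a4paper,left=42mm,right=42mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)},noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introsup}{Corollary~\ref{sup}}
\newtheorem*{introzfc}{Corollary~\ref{zfc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\crit}{\operatorname{crit}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\VP}{\mathrm{VP}}
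\newcommand{\boldVP}{\mathbb{VP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Berkeley Cardinals from Counterexamples\\ to Vop\v enka's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohammd proved in $\ZF$ that if Vop\v enka's Principle holds for finite types
but fails in general, then the rank at which it begins to fail is a Berkeley
cardinal. We give a short proof that defines this cardinal directly from any
counterexample to the principle. It needs no auxiliary large cardinals, no
$\Sigma_n$-correct ordinals, and no complexity calculations. We also obtain
the rank-Berkeley version of the theorem, and a direct proof in $\ZFC$ that
the parameter-free principle for finite types implies the full principle.
\end{abstract}

\section{Introduction}\label{sec:intro}

Large cardinals beyond the Axiom of Choice ($\AC$) go back to William
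Reinhardt's proposal, in 1967, of a nontrivial elementary embedding of the
universe into itself \cite{reinhardt}. Kenneth Kunen refuted this proposal in
$\ZFC$, by an argument that also gives the following local statement.

\begin{theorem}[Kunen \cite{kunen}; see {\cite[Corollary 23.14]{kanamori}}]
\label{kunen}
If $\AC$ holds and $\alpha$ is an ordinal, then the identity is the only
elementary embedding of $V_{\alpha+2}$ into itself.
\end{theorem}

Berkeley cardinals (Definition~\ref{def:berkeley}), which are due to W.~Hugh
Woodin, lie well past this barrier. Their basic theory was developed in $\ZF$
by Joan Bagaria, Peter Koellner, and Woodin \cite{lcbc}. We too work in $\ZF$,
and mention $\AC$ whenever it is used.

Marwan Salam Mohammd \cite{mohammd} discovered that Berkeley cardinals measure
how much of Vop\v enka's Principle can hold when the full principle does not.
Write $\boldVP$ for the schema saying that every proper class of structures of
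one type, definable with parameters, has a member that embeds elementarily
into another member. Write $\boldVP^\alpha$ for its restriction to types in
$V_\alpha$, so that $\boldVP^\omega$ is the principle for finite types. Our
purpose is to give a simpler proof of the main results of that paper
\cite[Theorem 5.2 and Corollary 5.3]{mohammd}.

\begin{intromain}[$\ZF+\neg\boldVP$]
Assume $\boldVP^\omega$. Then there is a Berkeley cardinal $\delta>\omega$
such that $\boldVP^\delta$ holds and $\boldVP^{\delta+1}$ fails.
\end{intromain}

\begin{introsup}[$\ZF+\neg\boldVP$]
Assume $\boldVP^\omega$. Then the largest $\mu$ for which $\boldVP^\mu$ holds
and the largest Berkeley cardinal both exist, and they are equal.
\end{introsup}

The proof in \cite{mohammd}, the only earlier one we know of, first adapts
Bagaria's theory of $C^{(n)}$-cardinals \cite{bagaria} to $\ZF$. It introduces
$n$-choiceless extendible and supercompact cardinals, proves that the two
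hierarchies match, and uses them to characterize $\boldVP$ level by level. The
failure of $\boldVP$ then yields a club class of failures of extendibility,
from which proto-Berkeley cardinals are obtained. Finally, a result of
\cite{lcbc} turns these into Berkeley cardinals.

We bypass all of these steps by working with the counterexample itself. An
embedding of ranks that sends one member of a counterexample to another must
move a symbol of their common type, so its critical point is bounded.
Requiring the embedding to fix some set may lower the bound. The least bound
that can be reached in this way is the desired $\delta$.

The same argument proves the analogous theorem for rank-Berkeley cardinals
(Theorem~\ref{rankmain}). From that analogue Mohammd deduced the following
statement \cite[Corollary 5.12]{mohammd}, and raised the question of a more
direct proof. We give one that uses only Theorem~\ref{kunen}.

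\begin{introzfc}[$\ZFC$]
Vop\v enka's Principle for classes of finite type that are definable without
parameters implies $\boldVP$.
\end{introzfc}

Several ingredients come from earlier work. Applying Vop\v enka's Principle to
ranks expanded by constants is a standard device, and in \cite{mohammd} it is
already used to fix a given set together with an initial segment of the
ordinals. Confining a critical point by fixing a suitable witness is the idea
behind the proof in \cite{lcbc} that the least proto-Berkeley cardinal is
Berkeley. One direction of Lemma~\ref{char} is also from \cite{lcbc}.
Proposition~\ref{btovp} and the idea of its proof are from \cite{mohammd},
which follows a result of Gabriel Goldberg on rank-Berkeley cardinals
\cite[Corollary 2.3]{goldberg}. We prove all of these in the form needed. What
we add is the definition of $\delta$ in the proof of Theorem~\ref{main} and
the argument based on it. For related results, see Dimopoulos, Gitman, and
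Nielsen \cite[Section 5]{dgn} on virtually Berkeley cardinals and the virtual
Vop\v enka Principle for finite languages, and Osinski \cite{osinski} on
characterizing Berkeley cardinals by compactness.

Section~\ref{sec:berkeley} collects some elementary facts about embeddings and
Berkeley cardinals. Section~\ref{sec:vp} proves Theorem~\ref{main} and
Corollary~\ref{sup}. Section~\ref{sec:rank}, on which the main theorem does
not depend, treats Corollary~\ref{zfc} and rank-Berkeley cardinals.

\section{Berkeley Cardinals}\label{sec:berkeley}

A \emph{type} is a set of symbols, each of which records its own kind and
arity. A \emph{$\tau$-structure} is a pair consisting of a universe and an
interpretation function with domain $\tau$. Symbols are coded in the usual
way: the logical symbols, and any finitely many other symbols that we
introduce, lie in $V_\omega$, and the constant symbol indexed by a set $z$ has
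rank below $\rank(z)+\omega$.

By a \emph{rank embedding} we mean an elementary embedding
$j:V_\beta\to V_\gamma$, where $\beta$ and $\gamma$ are limit ordinals above
$\omega$. When we say that $j$ \emph{fixes} or \emph{moves} a set, it is
understood that the set is in $V_\beta$. Note that $j$ fixes
$\langle x,y\rangle$ iff it fixes both $x$ and $y$. The least ordinal moved by
$j$, if there is one, is $\crit j$. The following facts are standard.

\begin{lemma}\label{basic}
Let $j:V_\beta\to V_\gamma$ be a rank embedding.
\begin{enumerate}
\item If $j$ fixes every ordinal below $\alpha$, then it fixes every element
of $V_\alpha$.
\item If $A\in V_\beta$ and $j(A)$ are $\tau$-structures, and $j$ fixes every
ordinal below $\rank(\tau)$, then $j$ restricts to an elementary embedding of
$A$ into $j(A)$. In particular, if $j$ fixes a transitive set $M$, then
$j\vert_M:M\to M$ is elementary.
\item If $\crit j$ exists, then it is an uncountable cardinal.
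\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): We use induction on the rank of $x\in V_\alpha$. We have
$\rank(j(x))=j(\rank(x))=\rank(x)$. Every $y$ of smaller rank is fixed, so
$y\in x$ iff $y\in j(x)$. Hence $j(x)=x$.

Part (ii): By (i), $j$ fixes every symbol of $\tau$ and every element of
$V_\omega$, and therefore every $\tau$-formula $\varphi$. Since $V_\beta$ and
$V_\gamma$ compute satisfaction correctly, $A\models\varphi[\vec a]$ iff
$j(A)\models\varphi[j(\vec a)]$. For the last assertion, take $A=(M,\in)$.

Part (iii): Let $\kappa=\crit j$. All ordinals up to and including $\omega$
are fixed, so $\kappa>\omega$. If $f$ mapped some $\xi<\kappa$ onto $\kappa$,
then $j(f)$ would have domain $\xi$ and agree with $f$ there. Comparing ranges
would give $j(\kappa)=\kappa$.
\end{proof}

\begin{definition}[\cite{lcbc}]\label{def:berkeley}
An infinite cardinal $\delta$ is \emph{Berkeley} iff, whenever $\zeta<\delta$
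and $M$ is a transitive set with $\delta\in M$, some elementary $j:M\to M$
satisfies $\zeta<\crit j<\delta$.
\end{definition}

\begin{lemma}\label{char}
An ordinal $\delta>0$ is a Berkeley cardinal iff it has the following
property:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.8\linewidth}{For every $\zeta<\delta$ and every set $y$, there is a
rank embedding $j$ that fixes $y$ and satisfies $\zeta<\crit j<\delta$.}
\end{equation}
In that case $\delta>\omega$.
\end{lemma}

\begin{proof}
Assume \eqref{star}. By Lemma~\ref{basic}(iii), $\delta$ is a limit of
uncountable cardinals, and so is an uncountable cardinal. Given $\zeta<\delta$
and a transitive $M$ with $\delta\in M$, apply \eqref{star} with $y=M$. By
Lemma~\ref{basic}(ii), $j\vert_M$ is as required.

Conversely, let $\delta$ be Berkeley, and let $\zeta<\delta$ and $y$ be given.
Take a limit $\lambda>\delta$ with $y\in V_\lambda$, and put
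$t=\{y\}\times V_\lambda$. The set $M=V_\lambda\cup\{t\}$ is transitive, and
$t$ is its only element that belongs to no element of $M$. So $t$, $y$, and
$V_\lambda=M\setminus\{t\}$ are definable over $M$ without parameters. Thus an
elementary $j:M\to M$ with $\zeta<\crit j<\delta$ restricts to a rank
embedding $V_\lambda\to V_\lambda$ that fixes $y$.
\end{proof}

\section{VP and Berkeley Cardinals}\label{sec:vp}

Classes are definable with parameters. A \emph{counterexample} is a proper
class of structures of one type, no member of which embeds elementarily into a
different member. The hypothesis $\neg\boldVP$ means that we are given a
formula that, with some parameter, defines a counterexample.

\begin{proposition}[{\cite[Proposition 5.1]{mohammd}}]\label{btovp}
$\boldVP^\delta$ holds for every Berkeley cardinal $\delta$.
\end{proposition}

\begin{proof}
Let $\cD$ be a proper class of structures of type $\sigma\in V_\delta$.
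Enumerate the ranks of its members in increasing order, and let $D_\xi$ be the
set of members having the $\xi$th of these ranks. The sets $D_\xi$ are
nonempty and pairwise disjoint. By \eqref{star}, there is a rank embedding $j$
that fixes $\langle D_\xi\mid\xi<\delta\rangle$ and whose critical point
$\kappa$ satisfies $\rank(\sigma)<\kappa<\delta$. Take any $A\in D_\kappa$.
Then $j(A)\in j(D_\kappa)=D_{j(\kappa)}$, so $j(A)$ is a member of $\cD$ other
than $A$. By Lemma~\ref{basic}(ii), $A$ embeds elementarily into $j(A)$.
\end{proof}

We now come to the main theorem.

\begin{theorem}[$\ZF+\neg\boldVP$]\label{main}
Assume $\boldVP^\omega$. Then there is a Berkeley cardinal $\delta>\omega$
such that $\boldVP^\delta$ holds and $\boldVP^{\delta+1}$ fails.
\end{theorem}

\begin{proof}
Fix a counterexample $\cC$, of type $\tau$. A \emph{$\cC$-embedding} is a rank
embedding that sends some member of $\cC$ to a different member of $\cC$. Call
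an ordinal $\zeta$ a \emph{bound}, with \emph{witness} $x$, iff
\[
\text{every $\cC$-embedding that fixes $x$ moves some ordinal below $\zeta$.}
\]
Since $\cC$ is a counterexample, Lemma~\ref{basic}(ii) shows that
$\rank(\tau)$ is a bound, with witness $\emptyset$. Let $\delta$ be the least
ordinal that is a bound with some witness, and let $x$ be a witness for
$\delta$. Then $\delta$ is not a successor: if $\delta=\zeta+1$, then $\zeta$
would be a bound with witness $\langle x,\zeta\rangle$.

We first show that $\boldVP^{\delta+1}$ fails. For $A\in\cC$, let $\beta$ be
the least limit ordinal above $\omega$ with $A,x,\delta\in V_\beta$, and put
\[
A^*=(V_\beta,\in,A,x,\xi)_{\xi<\delta},
\]
where $A$, $x$, and each $\xi$ are named by constants. For distinct
$A,B\in\cC$, an elementary embedding of $A^*$ into $B^*$ would be a
$\cC$-embedding that fixes $x$ and every ordinal below $\delta$, contrary to
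the choice of $x$. So the proper class $\cC^*=\{A^*\mid A\in\cC\}$ is a
counterexample. By $\boldVP^\omega$ its type is infinite, and therefore
$\delta$ is an infinite limit ordinal. The type of $\cC^*$ is then a subset of
$V_\delta$, so $\boldVP^{\delta+1}$ fails.

Next we verify \eqref{star}. Let $\zeta<\delta$ and let $y$ be any set. As
$\zeta+1<\delta$, the pair $\langle x,y\rangle$ does not witness that
$\zeta+1$ is a bound. So some $\cC$-embedding $j$ fixes $x$ and $y$ and moves
no ordinal $\leq\zeta$. Because $j$ fixes $x$, it moves an ordinal below
$\delta$. Hence $\zeta<\crit j<\delta$.

By Lemma~\ref{char}, $\delta$ is a Berkeley cardinal above $\omega$, and by
Proposition~\ref{btovp}, $\boldVP^\delta$ holds.
\end{proof}

\begin{corollary}[$\ZF+\neg\boldVP$]\label{sup}
Assume $\boldVP^\omega$. Then the largest $\mu$ for which $\boldVP^\mu$ holds
and the largest Berkeley cardinal both exist, and they are equal.
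\end{corollary}

\begin{proof}
For $\delta$ as in Theorem~\ref{main}, $\boldVP^\mu$ holds iff
$\mu\leq\delta$. By Proposition~\ref{btovp}, no cardinal above $\delta$ is
Berkeley.
\end{proof}

\begin{remark}
Being a bound is a first-order property in the parameter defining $\cC$. The
definition of $\delta$ therefore does not quantify over classes, which is why
no level of the L\'evy hierarchy has to be fixed.

The level-by-level form of the theorem nevertheless follows from the same
proof. If $\cC$ is $\mathbf{\Pi}_n$ with $n\geq1$, then so is $\cC^*$: apart
from $A\in\cC$, membership in $\cC^*$ requires only that the universe be a
rank, which is $\Pi_1$, together with conditions that are $\Delta_1$ in $x$
and $\delta$. So if $\boldVP$ fails for a $\mathbf{\Pi}_n$ class, it is enough
to assume $\boldVP^\omega$ for $\mathbf{\Pi}_n$ classes. This is noted for
$n\geq2$ in \cite[Remark 5.6]{mohammd}.
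\end{remark}

\section{Rank-Berkeley Cardinals}\label{sec:rank}

We begin by removing the parameters from a counterexample. The first assertion
of the next lemma is \cite[Corollary 3.2]{mohammd}, where it is derived from
the theory of $n$-choiceless extendible cardinals.

\begin{lemma}\label{lightface}
If $\boldVP$ fails, then some counterexample is definable without parameters.
If $\AC$ also holds, then there is such a counterexample of finite type.
\end{lemma}

\begin{proof}
Fix a formula $\varphi$ such that $\cC_p=\{A\mid\varphi(A,p)\}$ is a
counterexample for some $p$. Let $\alpha$ be the least infinite limit ordinal
such that, for some $p\in V_\alpha$, the class $\cC_p$ is a counterexample
whose type is in $V_\alpha$. Let $P$ be the set of all such $p\in V_\alpha$.
For $p\in P$ and $A\in\cC_p$, put
\[
S(p,A)=(V_\beta,\in,\alpha,p,A),
\]
where $\beta$ is the least limit ordinal above $\alpha$ with $A\in V_\beta$.
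These structures form a proper class $\mathcal{S}$ of finite type, and both
$\alpha$ and $\mathcal{S}$ are definable without parameters.

Suppose $j:S(p,A)\to S(q,B)$ is an elementary embedding between distinct
members of $\mathcal{S}$. Then $j$ moves an element of $V_\alpha$. Otherwise
$q=j(p)=p$, so $A$ and $B$ are distinct members of $\cC_p$, and
Lemma~\ref{basic}(ii) embeds $A$ elementarily into $B$, which is impossible.

Consequently, adding a constant for each element of $V_\alpha$ turns
$\mathcal{S}$ into a counterexample, still definable without parameters.
Moreover, any $j$ as above fixes $\alpha$, and so restricts to a nontrivial
elementary embedding of $V_{\alpha+2}$ into itself. Under $\AC$ this
contradicts Theorem~\ref{kunen}, and $\mathcal{S}$ itself is a counterexample.
\end{proof}

The second assertion of the lemma is the contrapositive of the following.

\begin{corollary}[$\ZFC$]\label{zfc}
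Vop\v enka's Principle for classes of finite type that are definable without
parameters implies $\boldVP$.
\end{corollary}

\begin{definition}[see {\cite[Definition 4.4]{mohammd}}]
An infinite cardinal $\delta$ is \emph{rank-Berkeley} iff, whenever
$\zeta<\delta<\lambda$, some elementary $j:V_\lambda\to V_\lambda$ fixes
$\delta$ and satisfies $\zeta<\crit j<\delta$.
\end{definition}

Let $\VP^\alpha(\OR)$ be the restriction of $\boldVP^\alpha$ to classes
definable from ordinal parameters. The next result is
\cite[Theorem 5.8]{mohammd}. Unlike the original proof, ours does not iterate
embeddings.

\begin{theorem}[$\ZF+\neg\boldVP$]\label{rankmain}
Assume $\VP^\omega(\OR)$. Then there is a rank-Berkeley cardinal
$\delta>\omega$ such that $\VP^\delta(\OR)$ holds and $\VP^{\delta+1}(\OR)$
fails.
\end{theorem}

\begin{proof}
By Lemma~\ref{lightface}, take a counterexample $\cC$ that is definable
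without parameters. Follow the proof of Theorem~\ref{main}, allowing only
ordinal definable sets as witnesses. These sets include the ordinals and are
closed under pairing, and the class $\cC^*$ is now definable from ordinals. We
obtain an infinite limit ordinal $\delta$ such that $\VP^{\delta+1}(\OR)$
fails and \eqref{star} holds for every ordinal definable $y$.

By Lemma~\ref{basic}(iii), $\delta$ is an uncountable cardinal. Given
$\zeta<\delta<\lambda$, apply \eqref{star} with
$y=\langle V_\lambda,\delta\rangle$ and restrict the resulting embedding to
$V_\lambda$. This shows that $\delta$ is rank-Berkeley. Finally, if the class
$\cD$ in the proof of Proposition~\ref{btovp} is definable from ordinals, then
$\langle D_\xi\mid\xi<\delta\rangle$ is ordinal definable. That proof
therefore gives $\VP^\delta(\OR)$.
\end{proof}

\end{document}
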